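\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Concentration of boundary local times]{An elementary proof of concentration for the boundary local times of rank-based diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pal's Gaussian tail bound for the largest collision local time of $n$ Brownian particles with rank-based drifts. The system is compared with an independent copy by a first-crossing argument, and a union bound finishes the proof. No result from the theory of measure concentration or of Skorokhod maps is needed. As a complement, we combine the same comparison with classical inequalities on Wiener space to find the best bound that holds for all drifts. Its scale is $\sqrt n$ in place of $n^{5/2}$.
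\end{abstract}

\maketitle

\section{Introduction}

A random variable has Gaussian concentration if the probability that it lies at distance $r$ or more from its median decays like $e^{-cr^2}$. For a functional of a multidimensional diffusion, the usual way to prove this has two stages. One establishes a Quadratic Transportation Cost Inequality (QTCI) for the driving process, and one shows that the functional is Lipschitz. An argument of Marton \cite{M} then gives the tail bound.

Pal \cite{P} carried out this program for the local times of collision between Brownian particles that interact through their ranks. He proved a QTCI for diffusions in the uniform metric, and estimated the Lipschitz constant of a Skorokhod map by the convex duality theory of Dupuis and Ramanan \cite{DR}. Our purpose is to obtain his concentration theorem without either stage.

Let us recall what has been done since. \"Ust\"unel \cite{U} shortened the proof of the QTCI for diffusions and generalized it. Pal and Shkolnikov \cite{PS} improved the Lipschitz estimate by running the iteration of Harrison and Reiman \cite{HR} in a weighted norm. Pal and Sarantsev \cite{PSa} used convexity of the domain to prove a dimension-free QTCI for the ordered particles. Their result is not stated for local times, but their coupling can be adapted to them, with a better power of $n$ than in \cite{P}. This is the shortest earlier route that we know. It needs strong solutions of the reflected equation, the representation of relative entropy by a drift, and Marton's argument. Our proof uses none of the three.

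The model is the following. Fix $n\ge2$, $T>0$ and real numbers $\delta_1,\ldots,\delta_n$, and let $X$ be a weak solution of
\begin{equation}\label{ranksde}
dX_i(t)=\sum_{j=1}^n\delta_j\,1\{X_i(t)=X_{(j)}(t)\}\,dt+dW_i(t),\qquad i=1,\ldots,n,
\end{equation}
with nonrandom $X(0)$. Here $W$ is a standard Brownian motion in $\rr^n$, and $X_{(1)}\ge\cdots\ge X_{(n)}$ are the ordered coordinates. For $0<j<n$, let $L_j$ be the local time at zero of the gap $Z_j=X_{(j)}-X_{(j+1)}$. Put
\[
\chi=\max_{0<j<n}L_j(T),
\]
and let $m_\chi$ be any median of $\chi$. We prove \cite[Theorem 1]{P} with an explicit constant and no lower restriction on $r$.

\begin{thm}\label{thm:main}
For all drifts, all initial points and all $r>0$,
\[
P\left(\abs{\chi-m_\chi}\ge rn^{5/2}\right)\le2\exp\left\{-\frac{r^2}{2T}\right\}.
\]
\end{thm}

The idea is to run two independent copies of the system. The drifts cancel in their difference. As a function of $j$, the difference of the local times stays below a parabola whose height is set by the noise. Indeed, where it first touched the parabola, the corresponding gap would be open, and a local time does not grow while its gap is open. It remains only to bound the noise.

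Section \ref{sec:prelim} lists the textbook facts that we use, and Section \ref{sec:comp} contains the deterministic comparison. In Section \ref{sec:rank} we derive the equation for the gaps directly from \eqref{ranksde}, and the proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:proof}.

Section \ref{sec:sharp} is a complement. There we replace the parabola by another barrier and use two classical theorems on Wiener space. This gives the optimal tail bound for $\chi$, uniformly in the drifts, and the optimal QTCI constant for the vector of local times. The latter is at most $4nT$. In \cite[Section 4.1]{P} the constant is stated to be of order $n^6T$, and $n^5T$ is suggested to be optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two tail inequalities}
Let $Y'$ be an independent copy of a random variable $Y$ with median $m$, and let $x>0$. The events $\{Y\ge m+x,\ Y'\le m\}$ and $\{Y\le m-x,\ Y'\ge m\}$ are disjoint, and $\abs{Y-Y'}\ge x$ on both. This gives L\'evy's symmetrization inequality
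\begin{equation}\label{sym}
P(\abs{Y-m}\ge x)\le2P(\abs{Y-Y'}\ge x).
\end{equation}
We also use the bound \cite[Chapter II]{RY}, for a standard real Brownian motion $\beta$,
\begin{equation}\label{bmax}
P\Big(\sup_{t\le T}\abs{\beta(t)}\ge x\Big)\le2e^{-x^2/2T}.
\end{equation}

\subsection{Local times}
The local time $L^U$ at zero of a continuous semimartingale $U$ is defined by Tanaka's formula $dU^+=1\{U>0\}\,dU+\frac12dL^U$, with $L^U(0)=0$. It is continuous and nondecreasing \cite[Chapter VI]{RY}. Two immediate consequences are
\begin{align}
d(U\vee U')&=1\{U>U'\}\,dU+1\{U\le U'\}\,dU'+\tfrac12\,dL^{U-U'},\label{tanmax}\\
\tfrac12\,dL^U&=1\{U=0\}\,dU\qquad\text{if }U\ge0.\label{tanpos}
\end{align}
We take $L_j=L^{Z_j}$. The local times in \cite[Section 4]{P} are ours divided by $2\sqrt2$, so our upper bounds hold for them too.

\section{Comparison of reflected paths}\label{sec:comp}

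Nothing in this section is random. Fix the drifts $\delta_i$ and the initial gaps $Z_j(0)\ge0$. Let $\Omega$ be the space of continuous paths $\omega:[0,T]\to\rr^n$ with $\omega(0)=0$, under the uniform norm. For a sequence $u=(u_0,\ldots,u_n)$ write
\[
(Du)_j=2u_j-u_{j-1}-u_{j+1},\qquad0<j<n.
\]
Note that $D$ sends the parabola $j(n-j)$ to the constant $2$.

\begin{defn}
A \emph{regulator} of $\omega\in\Omega$ is a family $a=(a_0,\ldots,a_n)$ of continuous nondecreasing functions on $[0,T]$, with $a(0)=0$ and $a_0\equiv a_n\equiv0$, such that for $0<j<n$ the function
\begin{equation}\label{gap}
z_j(t)=Z_j(0)+(\delta_j-\delta_{j+1})t+\omega_j(t)-\omega_{j+1}(t)+(Da(t))_j
\end{equation}
is nonnegative, and $a_j$ is constant on every interval on which $z_j>0$.
\end{defn}

The next lemma is a form of the minimality of regulators, which is well known in queueing theory (Reiman \cite{R}, Chen and Mandelbaum \cite{CM}). We prove it directly.

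\begin{lemma}\label{lem:comp}
Let $a,a'$ be regulators of $\omega,\omega'$, and put $h=\omega-\omega'$. Let $\phi_0,\ldots,\phi_n$ be nonnegative, continuous, nondecreasing functions on $[0,T]$ such that
\[
h_j-h_{j+1}+(D\phi)_j\ge0,\qquad0<j<n.
\]
Then $a_j-a_j'\le\phi_j$ on $[0,T]$ for every $j$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and set $u_j=a_j-a_j'-\phi_j-\epsilon j(n-j)$. Then $u_0,u_n\le0$, and it suffices to show that the other $u_j$, which start out negative, never vanish. Otherwise let $\tau>0$ be the first time at which one of them does, say $u_j$. Since $u_{j\pm1}(\tau)\le0$, we have $(Du(\tau))_j\ge0$. Subtracting the two versions of \eqref{gap} at time $\tau$ gives
\[
z_j-z_j'=h_j-h_{j+1}+(D\phi)_j+2\epsilon+(Du)_j\ge2\epsilon.
\]
Thus $z_j(\tau)>0$, and $a_j$ is constant on $[s,\tau]$ for some $s<\tau$. On this interval $u_j$ is nonincreasing, which contradicts $u_j(s)<0=u_j(\tau)$.
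\end{proof}

Our first barrier $\phi$ is the parabola that serves as a weight in \cite{P}.

\begin{cor}\label{cor:parabola}
With $a,a',h$ as above, let $R=\max_{0<j<n}\sup_{t\le T}\abs{h_j(t)-h_{j+1}(t)}$. Then $\lvert a_j-a_j'\rvert\le n^2R/8$ on $[0,T]$ for every $j$.
\end{cor}

\begin{proof}
Take $\phi_j\equiv Rj(n-j)/2$, and then interchange $a$ and $a'$.
\end{proof}

\section{Applications to rank-based models}\label{sec:rank}

We first identify the local times as a regulator. This is the known semimartingale decomposition of the ordered particles (Pal and Pitman \cite{PP}, Banner and Ghomrasni \cite{BG}). We include a proof so that the argument is self-contained.

\begin{lemma}\label{lem:decomp}
There is a standard Brownian motion $B$ in $\rr^n$ such that, almost surely, $\frac14(0,L_1,\ldots,L_{n-1},0)$ is a regulator of $B$.
\end{lemma}

\begin{proof}
The drift in \eqref{ranksde} is bounded, so by Girsanov's theorem $X$ has the same null sets on $[0,T]$ as Brownian motion started at $X(0)$. Hence, almost surely, the times of ties have Lebesgue measure zero. Also, no three particles meet at a positive time, because planar Brownian motion does not hit points. By the first fact and L\'evy's characterization, the processes
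\[
B_j(t)=\sum_{i=1}^n\int_0^t1\{X_i(s)=X_{(j)}(s)\}\,dW_i(s)
\]
are independent standard Brownian motions.

The sum $S_j=X_{(1)}+\cdots+X_{(j)}$ is the maximum of the semimartingales $X_I=\sum_{i\in I}X_i$ over the sets $I$ of size $j$. Applying \eqref{tanmax} repeatedly, we get
\[
dS_j=\sum_I1\{I(t)=I\}\,dX_I+dA_j=\sum_{i\le j}(\delta_i\,dt+dB_i)+dA_j.
\]
Here $I(t)$ is the last maximizing set in a fixed enumeration, and $A_j$ is continuous, nondecreasing and starts at zero. We have $A_n\equiv0$, and we put $S_0\equiv A_0\equiv0$. On an interval where $Z_j>0$, the set $I(t)$ is a fixed set $I$. There the first sum has the same increments as $X_I=S_j$, so $A_j$ is constant. Since $Z_j=(DS)_j$, it follows that $A$ is a regulator of $B$, with $z_j=Z_j$.

Finally, by \eqref{tanpos} and the fact that $\{Z_j=0\}$ has Lebesgue measure zero,
\[
\tfrac12\,dL_j=1\{Z_j=0\}\,(2\,dA_j-dA_{j-1}-dA_{j+1})=2\,dA_j.
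\]
The last equality holds because each $dA_k$, $0<k<n$, is carried by $\{t>0:Z_k(t)=0\}$, and adjacent gaps never vanish together at a positive time.
\end{proof}

\subsection{Concentration of the largest local time}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(B',L',\chi')$ be an independent copy of $(B,L,\chi)$. Lemma \ref{lem:decomp} and Corollary \ref{cor:parabola}, with $h=B-B'$, give $\abs{\chi-\chi'}\le n^2R/2$. Each of the $n-1$ processes $(h_j-h_{j+1})/2$ is a standard Brownian motion. Let $p$ be the probability to be estimated. By \eqref{sym}, \eqref{bmax} and a union bound,
\[
p\le2P\left(R/2\ge r\sqrt n\right)\le4(n-1)e^{-nr^2/2T}\le\left(2e^{-r^2/2T}\right)^n.
\]
Since $p^n\le p$, the theorem follows.
\end{proof}

\subsection{Transportation cost and optimal constants}\label{sec:sharp}

A probability measure $\mu$ on a metric space satisfies the QTCI with constant $C$ if $\mathcal W_2(\mu,Q)^2\le2CH(Q\mid\mu)$ for every probability measure $Q\ll\mu$. Here $\mathcal W_2$ is the quadratic Wasserstein distance and $H$ is relative entropy. On paths of local times we use the metric
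\[
d(\ell,\ell')=\max_{0<j<n}\,\sup_{t\le T}\,\lvert\ell_j(t)-\ell_j'(t)\rvert.
\]
It dominates the metric $\hat d$ of \cite[Section 4.1]{P}, so a QTCI for $d$ implies the same QTCI for $\hat d$.

\begin{thm}\label{thm:sharp}
Let $V=16T\lfloor n^2/4\rfloor/n\le4nT$, and let $G$ be a standard normal variable. For all drifts and all initial points:
\begin{enumerate}
\item[(i)] $P(\abs{\chi-m_\chi}\ge r\sqrt V)\le P(\abs G\ge r)$ for every $r>0$;
\item[(ii)] the law of $L=(L_1,\ldots,L_{n-1})$ satisfies the QTCI for $d$ with constant $V$.
\end{enumerate}
For each $n$ and $T$, neither statement holds for all drifts and initial points if $V$ is replaced by a smaller number.
\end{thm}

We quote two results on the Wiener measure $\gamma$ on $\Omega$. Let $K$ be the set of paths $\int_0^\cdot\xi\,dt$ with $\int_0^T\abs\xi^2dt\le1$.
\begin{enumerate}
\item[(B)] (Borell \cite{B}.) If $F\subseteq\Omega$ is closed and $\gamma(F)\ge1/2$, then $\gamma(F+rK)\ge P(G\le r)$ for all $r>0$.
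\item[(F)] (F\"ollmer; see \cite[Theorem 2]{Le}.) If $\nu\ll\gamma$ is a probability measure, there is an adapted process $\xi$ such that $\omega'=\omega-\int_0^\cdot\xi\,dt$ is a Brownian motion under $\nu$, and $E^\nu\int_0^T\abs\xi^2dt=2H(\nu\mid\gamma)$.
\end{enumerate}
The use of (F) to prove a QTCI goes back to Feyel and \"Ust\"unel \cite{FU} and to Djellout, Guillin and Wu \cite{DGW}. The barrier below is in the spirit of the monotonicity theorems of Kella and Whitt \cite{KW} and Sarantsev \cite{S}.

\begin{proof}
By Corollary \ref{cor:parabola}, a path has at most one regulator, and the regulators of a convergent sequence of paths converge uniformly. Their limit is a regulator of the limiting path, because a gap that is positive on a compact interval in the limit is eventually positive there. So the paths that have a regulator form a closed set. This set has full Wiener measure by Lemma \ref{lem:decomp}, and is therefore all of $\Omega$. Thus $\Lambda(\omega)=4(a_1,\ldots,a_{n-1})$ defines a continuous map on $\Omega$, and $L=\Lambda(B)$.

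We claim that
\begin{equation}\label{cm}
d(\Lambda(\omega),\Lambda(\omega'))^2\le V\int_0^T\abs\xi^2dt\qquad\text{whenever}\quad h=\omega-\omega'=\int_0^\cdot\xi\,dt.
\end{equation}
For $x\in\rr^n$ with average $\bar x$, put $s_j(x)=\sum_{i\le j}(x_i-\bar x)$, $0\le j\le n$. Then $(Ds(x))_j=x_j-x_{j+1}$. Hence the nondecreasing functions
\[
\phi_j(t)=\int_0^t\Big[\max_{0\le k\le n}s_k(\xi(v))-s_j(\xi(v))\Big]dv
\]
satisfy the hypothesis of Lemma \ref{lem:comp} with equality. The linear form $s_k-s_j$ has squared norm $q(n-q)/n\le\lfloor n^2/4\rfloor/n$, where $q=\abs{k-j}$. So $(4\phi_j)^2\le V\int_0^T\abs\xi^2dt$ by Cauchy--Schwarz. Lemma \ref{lem:comp}, applied also with $\omega$ and $\omega'$ interchanged, proves \eqref{cm}.

For (i), regard $\chi$ as a continuous function on $\Omega$ and take $F=\{\chi\le m_\chi\}$. By \eqref{cm}, $\chi\le m_\chi+r\sqrt V$ on $F+rK$, so (B) gives $P(\chi>m_\chi+r\sqrt V)\le P(G>r)$. The lower tail is treated in the same way, and continuity of the right side in $r$ gives (i).

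For (ii), let $\mu$ be the law of $L$ and let $Q\ll\mu$. Define $\nu$ by $d\nu/d\gamma=(dQ/d\mu)\circ\Lambda$, so that $H(\nu\mid\gamma)=H(Q\mid\mu)$. With $\omega'$ as in (F), the pair $(\Lambda(\omega),\Lambda(\omega'))$ is under $\nu$ a coupling of $Q$ and $\mu$. Taking expectations in \eqref{cm} gives (ii).

For optimality, start all particles at zero. Let $k=\lfloor n/2\rfloor$ and $\delta_i=-\lambda1\{i\le k\}$ with $\lambda>0$. The numbers
\[
-s_j(\delta)=\lambda\left(\min(j,k)-jk/n\right),\qquad0<j<n,
\]
are positive, with a unique maximum at $j=k$. If $\omega$ is $C^1$ and $\lambda$ is large, the functions $a_j(t)=-s_j(\delta t+\omega(t))$ are nondecreasing and make every gap \eqref{gap} vanish. They therefore form the regulator of $\omega$. The $C^1$ paths are dense, and the bound of Corollary \ref{cor:parabola} does not depend on $\lambda$. Hence, for every $\omega\in\Omega$,
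\[
\Lambda_j(\omega)(T)+4Ts_j(\delta)\longrightarrow-4s_j(\omega(T))\qquad\text{as }\lambda\to\infty.
\]
In particular, the maximum defining $\chi$ is eventually attained at $j=k$. Under $\gamma$, the variable $-4s_k(\omega(T))$ is centered normal with variance $V$. So $\chi-m_\chi$ converges in law to $\sqrt VG$, and (i) becomes an equality in the limit. Finally, by Marton's argument \cite{M}, a QTCI with constant $C$ implies
\[
P\left(\chi-m_\chi\ge\sqrt{2C\log2}+x\right)\le e^{-x^2/2C},\qquad x>0.
\]
Letting $\lambda\to\infty$ and then $x\to\infty$ forces $C\ge V$.
\end{proof}

\begin{rmk}
We have bypassed the QTCI for diffusions, \cite[Theorem 5]{P}. For completeness we recall how it follows from (F); the calculation is \"Ust\"unel's \cite{U}. Let $Y$ be the strong solution of $dY=b(t,Y)\,dt+\sigma(t,Y(t))\,d\omega$ in one dimension. Assume that $b$ is $K_1$-Lipschitz in the uniform norm of the past, that $\sigma$ is $K_2$-Lipschitz in space, and that $\abs\sigma\le\kappa$. Define $\nu$ as in the proof of (ii), with $Y$ in place of $\Lambda$, and let $Y'$ solve the same equation driven by $\omega'$. Under $\nu$,
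\[
d(Y-Y')=[b(Y)-b(Y')]\,dt+[\sigma(Y)-\sigma(Y')]\,d\omega'+\sigma(Y)\xi\,dt.
\]
Stop when $\abs{Y-Y'}$ reaches a level $N$, and let $f(t)$ be the expected squared supremum of the stopped difference on $[0,t]$. The inequalities of Cauchy--Schwarz and Doob give
\[
f(t)\le3(K_1^2T+4K_2^2)\int_0^tf(s)\,ds+6\kappa^2TH(\nu\mid\gamma).
\]
Gronwall's lemma and $N\to\infty$ yield the QTCI for $Y$ in the uniform metric, with constant $3\kappa^2Te^{3T(K_1^2T+4K_2^2)}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BG} \textsc{Banner, A.} and \textsc{Ghomrasni, R.} (2008). Local times of ranked continuous semimartingales. \textit{Stochastic Process. Appl.} \textbf{118}, 1244--1253.

\bibitem{B} \textsc{Borell, C.} (1975). The Brunn--Minkowski inequality in Gauss space. \textit{Invent. Math.} \textbf{30}, 207--216.

\bibitem{CM} \textsc{Chen, H.} and \textsc{Mandelbaum, A.} (1991). Leontief systems, RBV's and RBM's. In \textit{Applied Stochastic Analysis} (M.~H.~A. Davis and R.~J. Elliott, eds.). Gordon and Breach.

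\bibitem{DGW} \textsc{Djellout, H.}, \textsc{Guillin, A.} and \textsc{Wu, L.} (2004). Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \textit{Ann. Probab.} \textbf{32}, 2702--2732.

\bibitem{DR} \textsc{Dupuis, P.} and \textsc{Ramanan, K.} (1999). Convex duality and the Skorokhod problem, I and II. \textit{Probab. Theory Related Fields} \textbf{115}, 153--195 and 197--236.

\bibitem{FU} \textsc{Feyel, D.} and \textsc{\"Ust\"unel, A.~S.} (2004). Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \textit{Probab. Theory Related Fields} \textbf{128}, 347--385.

\bibitem{HR} \textsc{Harrison, J.~M.} and \textsc{Reiman, M.~I.} (1981). Reflected Brownian motion on an orthant. \textit{Ann. Probab.} \textbf{9}, 302--308.

\bibitem{KW} \textsc{Kella, O.} and \textsc{Whitt, W.} (1996). Stability and structural properties of stochastic storage networks. \textit{J. Appl. Probab.} \textbf{33}, 1169--1180.

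\bibitem{Le} \textsc{Lehec, J.} (2013). Representation formula for the entropy and functional inequalities. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49}, 885--899. arXiv:1006.3028.

\bibitem{M} \textsc{Marton, K.} (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. \textit{Ann. Probab.} \textbf{24}, 857--866.

\bibitem{P} \textsc{Pal, S.} (2012). Concentration for multidimensional diffusions and their boundary local times. \textit{Probab. Theory Related Fields} \textbf{154}, 225--254. arXiv:1005.2217.

\bibitem{PP} \textsc{Pal, S.} and \textsc{Pitman, J.} (2008). One-dimensional Brownian particle systems with rank-dependent drifts. \textit{Ann. Appl. Probab.} \textbf{18}, 2179--2207.

\bibitem{PSa} \textsc{Pal, S.} and \textsc{Sarantsev, A.} (2019). A note on transportation cost inequalities for diffusions with reflections. \textit{Electron. Commun. Probab.} \textbf{24}. arXiv:1808.02164.

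\bibitem{PS} \textsc{Pal, S.} and \textsc{Shkolnikov, M.} (2014). Concentration of measure for Brownian particle systems interacting through their ranks. \textit{Ann. Appl. Probab.} \textbf{24}, 1482--1508.

\bibitem{R} \textsc{Reiman, M.~I.} (1984). Open queueing networks in heavy traffic. \textit{Math. Oper. Res.} \textbf{9}, 441--458.

\bibitem{RY} \textsc{Revuz, D.} and \textsc{Yor, M.} (1999). \textit{Continuous Martingales and Brownian Motion}, third edition. Springer.

\bibitem{S} \textsc{Sarantsev, A.} (2019). Comparison techniques for competing Brownian particles. \textit{J. Theoret. Probab.} \textbf{32}, 545--585. arXiv:1305.1653.

\bibitem{U} \textsc{\"Ust\"unel, A.~S.} (2012). Transportation cost inequalities for diffusions under uniform distance. In \textit{Stochastic Analysis and Related Topics}. Springer. arXiv:1009.5251.

\end{thebibliography}

\end{document}
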